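\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Determining density functionals]{Determination of density functionals\\ from the scattering map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger equations in dimensions $d\geq2$ whose nonlinearity is an unknown short-range functional of the density $|u|^2$. No formula is prescribed for this functional: it may combine local and nonlocal effects, depend on time and position, and have memory. We prove that the scattering map, known near any one incoming state, large or small, determines the entire solution and the nonlinearity along it. For equations without memory, this determines the functional on the densities that the solutions attain. The statement fails in one dimension.
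\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse scattering problem for
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=U(x)u+F\bigl(t,x,u(t,x);|u|^2\bigr),\qquad (t,x)\in\R\times\R^d,\quad d\geq2.
\end{equation}
The last argument of $F$ is the density $\rho=|u|^2$, regarded as a function on all of space-time. The example to keep in mind is $F=V[\rho]u$, where the self-consistent potential $V[\rho]$ is an unknown functional of the density, as in time-dependent density functional theory. Our hypotheses bound the size of $F$ and the influence that the density at one point exerts at another.

To state them, fix finite (possibly empty) sets $\mathcal A\subset(\frac2d,\infty)$ and $\mathcal C\subset(1,d]$, and a probability measure $\nu$ on $[0,\infty)$. For $c\in\mathcal C$, fix a nonnegative function $k_c$, with $k_c\in L^{d/c,\infty}(\R^d)$ if $c<d$ and $k_d\in L^1(\R^d)$. Set
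\[
\Phi(z)=\sum_{\alpha\in\mathcal A}|z|^\alpha,\qquad k=\sum_{c\in\mathcal C}k_c,\qquad \K f(t)=\int k\ast f(t-\tau)\,d\nu(\tau).
\]
Finally, fix a nonnegative $A\in L_t^qL_x^r$, where $1\leq q<\infty$ and $\frac2q+\frac dr=2$, such that
\begin{equation}\label{omega}
\iint A\,\omega\,dx\,dt<\infty,\qtq{where}\omega(t,x):=(1+|t|)^{-1}(1+|t|+|x|)^{1-d}.
\end{equation}
Condition \eqref{omega} is automatic when $r<d$.

\begin{definition}[Admissible equations]\label{D:adm}
Suppose that for each nonnegative $\rho\in L_t^\infty L_x^1$ we are given a function $F(t,x,z;\rho)\in\C$ that is measurable in $(t,x)$ and $C^1$ in $z\in\C\cong\R^2$. We call $F$ \emph{admissible} if, for some choice of the parameters above, the following hold for a.e.\ $(t,x)$ and all $z$.
\begin{enumerate}
\item[(A1)] $F(t,x,0;\rho)=0$, and $\Im[\bar zF(t,x,z;\rho)]$ depends on $z$ only through $|z|$.
\item[(A2)] $|\nabla_zF(t,x,z;0)|\leq A(t,x)+C\Phi(z)$.
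\item[(A3)] If $\rho$ and $\tilde\rho$ have $L_t^\infty L_x^1$ norm at most $R$, then
\[
|\nabla_zF(t,x,z;\rho)-\nabla_zF(t,x,z;\tilde\rho)|\leq C_R\,[\K|\rho-\tilde\rho|](t,x).
\]
\end{enumerate}
We call $F$ \emph{instantaneous} if one may take $\nu=\delta_0$. The equation \eqref{nls} is \emph{admissible} if $F$ is admissible and either $U=0$, or $d\geq3$, $U\in L^{d/2}(\R^d)$, and $-\Delta+U$ obeys Strichartz estimates in the sense of \eqref{U} below.
\end{definition}

The second part of (A1) holds if $F$ is gauge covariant in $z$. It also holds if $F/z$ is real, that is, if mass is conserved locally. An instantaneous $F$ depends on $\rho$ only through $\rho(t)$. Admissible examples include
\begin{equation}\label{manybody}
g(t,x,z)+z\sum_{n=1}^N\int K_n(t,x,y_1,\dots,y_n)\rho(t,y_1)\cdots\rho(t,y_n)\,dy,
\end{equation}
where $g$ obeys (A1) and (A2), and $K_n$ is symmetric in $y_1,\dots,y_n$ with $|K_n|\leq k(x-y_1)$. Other examples are
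\[
z\,G(K\ast\rho)\qtq{and}\frac{z}{1+|z|^2}\int_0^\infty e^{-\tau}K\ast\rho(t-\tau)\,d\tau,
\]
where $|K|\leq k$ and $G$ is Lipschitz with $G(0)=0$.

The model nonlinearities $|u|^\alpha u$ and $(|x|^{-c}\ast|u|^2)u$ have critical regularities $s_\alpha=\frac d2-\frac2\alpha$ and $s_c=\frac c2-1$. The restrictions $\alpha>\frac2d$ and $c>1$ describe their full short-range regime. The space of data best suited to the direct problem depends on these exponents, so we isolate the property that the inverse problem needs.

A \emph{control norm} $\|\cdot\|_E$ is a sum of (quasi-)norms $L_t^{a_\beta}L_x^{b_\beta}$, one for each $\beta$ in the disjoint union $\mathcal A\sqcup\mathcal C$, with
\begin{equation}\label{control}
\tfrac2{a_\beta}+\tfrac d{b_\beta}=\tfrac d2-s_\beta,\qquad \tfrac1{a_\beta}>-s_\beta,\qquad \alpha<a_\alpha<\infty,\qquad 2<a_c<\infty.
\end{equation}
These are scale-invariant space-time norms for the model equations. We write $X$ for the $L^2$-level Strichartz space (see Section~\ref{S:notation}) and $\Sigma^s=\{f\in H^s:|x|^sf\in L^2\}$.

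\begin{definition}[Scattering domains]\label{D:domain}
A set $\Omega\subset L^2$ is a \emph{scattering domain} for \eqref{nls} if there is a control norm with the following two properties. Each $\varphi\in\Omega$ gives rise to a solution $u_\varphi\in X\cap E$ with $e^{-it\Delta}u_\varphi(t)\to\varphi$ in $L^2$ as $t\to-\infty$. For each $\varphi\in\Omega$ there are $\eta,R>0$ such that
\[
\|\psi\|_{\Sigma^{d/2}}<\eta\quad\implies\quad \varphi+\psi\in\Omega\qtq{and}\|u_{\varphi+\psi}\|_{X\cap E}\leq R.
\]
The \emph{scattering map} on $\Omega$ is $\S(\varphi)=\lim_{t\to\infty}e^{-it\Delta}u_\varphi(t)$.
\end{definition}

We will see that $u_\varphi$ is unique and that the limit exists. An open subset of $H^s$ or $\Sigma^s$, $0\leq s\leq\frac d2$, on which solutions obey locally uniform space-time bounds of this type is a scattering domain. Theorem~\ref{T:scatter} constructs such domains in $L^2$, $H^1$, and $\Sigma^1$. Our main result applies to all of them.

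\begin{theorem}\label{T}
Let $d\geq2$, and let $(U_1,F_1)$ and $(U_2,F_2)$ define admissible equations, possibly with different parameters. Suppose that $\Omega\neq\emptyset$ is a scattering domain for both, and that $\S_1=\S_2$ on $\Omega$.

Then $U_1=U_2$. Moreover, for each $\varphi\in\Omega$ the two equations have the same solution $u=u_\varphi$, and
\[
F_1(t,x,z;|u|^2)=F_2(t,x,z;|u|^2)\qtq{for a.e. $(t,x)$ and all $z\in\C$.}
\]
\end{theorem}

The conclusion plainly implies $\S_1=\S_2$ on $\Omega$, so the theorem describes exactly what the scattering map knows. No smallness is assumed, and $\Omega$ may be an arbitrarily small neighborhood of any one state.

In the absence of memory, we obtain the functional itself. We say that $f\in L^2$ is \emph{attained at time $t_0$} if $f=u_\varphi(t_0)$ for some $\varphi\in\Omega$.

\begin{corollary}\label{C}
In the setting of Theorem~\ref{T}, suppose $F_1$ and $F_2$ are instantaneous.
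\begin{enumerate}
\item[(i)] If $f$ is attained at every time in an open interval $I$, then
\[
F_1(t,x,z;|f|^2)=F_2(t,x,z;|f|^2)\qtq{for a.e. $(t,x)\in I\times\R^d$ and all $z\in\C$.}
\]
\item[(ii)] Suppose both nonlinearities have the form \eqref{manybody}. Suppose also that for each $f\in C_c^\infty$ and bounded $I$, all sufficiently small multiples of $f$ are attained at every time in $I$. Then the local terms $g$ and all the kernels $K_n$ agree almost everywhere.
\end{enumerate}
\end{corollary}

By Theorem~\ref{T:scatter}, the hypothesis on attained states in (ii) holds for small balls in each of the three settings treated there. For instance, suppose $\mathcal A\subset\{\frac4d\}$ and $\mathcal C\subset\{2\}$. Then, with no further assumption, the small-data scattering map determines $U$ and determines any instantaneous $F$ on all densities of small mass. If in addition all $L^2$ solutions obey global space-time bounds, then the full scattering map determines $F$ on all densities. Large data are necessary here: if $K$ is bounded and $G$ vanishes near zero, then $zG(K\ast\rho)$ has no effect on small solutions.

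The recovery of a nonlinearity from scattering data goes back to Morawetz and Strauss \cite{MorStr,Strauss}. Much of the subsequent work assumes analyticity or a formula with unknown coefficients; see \cite{CG,Murphy,Watanabe,Weder} and, for Hartree nonlinearities, \cite{Sasaki,SW}. Killip, Murphy, and Vi\c{s}an \cite{KMV,KMV2} removed such assumptions for \emph{local} gauge-invariant nonlinearities with $0\leq s_\alpha\leq1$. For large data, Sun \cite{Sun} recently recovered the coefficient in $a(x)|u|^2u$ on $\R^3$ from the scattering map near a nonzero state.

The closest results in the nonlocal setting are due to Campos, Killip, Murphy, and Vi\c{s}an. They considered $(K\ast|u|^2)u$ with $|K|\lesssim|x|^{-2}+|x|^{-c}$ and $2\leq c<d$. They showed that the small-data scattering map determines $K$, first for radial kernels \cite{CKMV} and then in general \cite{CKMV2}. There the nonlinearity is known in advance to be cubic, translation invariant, and of two-body type.

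The contribution of this paper is to dispense with any such formula. The small-data theories in \cite{CKMV,KMV2} provide scattering domains, and their contraction arguments can be started at any time. Thus Theorem~\ref{T} and Corollary~\ref{C} contain the uniqueness theorems of \cite{CKMV,CKMV2} and the case $d\geq2$ of \cite{KMV2}. To our knowledge, uniqueness was not previously known even for the general family \eqref{manybody}, in which local and many-body terms are present simultaneously.

The arguments in \cite{CKMV,CKMV2,KMV,KMV2} rest on the Born approximation at the zero solution, followed by the inversion of an explicit transform of the unknown. For a general functional there is no such transform to invert. We instead recover the solution and the nonlinearity together, in three steps.

First, we linearize about an arbitrary solution $u$ and probe it with a fast, narrow Gaussian whose focal point and velocity are random. The nonlocal response to a narrow packet is negligible. On average, the measurement yields $|\nabla|^{-1}$ of the effective potential $U+\partial_zF(t,x,u;|u|^2)$.

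Second, we add a wave of small norm that focuses to a prescribed height $z$ at a given point. This shifts the local argument of $F$ by $z$ without affecting its nonlocal argument. We learn the function $z\mapsto\partial_zF(t,x,u(t,x)+z;|u|^2)$, although $u$ itself is still unknown.

Third, we compare the two equations. The previous step shows that a shifted difference of $F_1$ and $F_2$ is antiholomorphic in $z$. Together with (A1), this implies that $u_1-u_2$ solves a homogeneous linear equation with zero incoming data, and so vanishes.

Several ingredients have earlier sources. High-velocity probing is due to Enss and Weder \cite{EW}. It was applied to time-dependent potentials in \cite{WederT} and to nonlinear equations in \cite{MZ,Watanabe,CKMV2}; the last of these also uses a narrow boosted Gaussian to suppress the exchange term. The operator $|\nabla|^{-1}$ arises from Gaussian inputs in \cite{CKMV}, and waves focusing at a point are used in \cite{KMV2,Murphy}. Linearization about a nonzero solution is a classical device in inverse boundary problems \cite{Isakov,JNS}, and it appears for scattering in \cite{Sun}.

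Theorem~\ref{T} fails when $d=1$. It also fails for general nonlocal terms, even ones that conserve mass. We do not treat long-range interactions, kernels that are not locally integrable, or Choquard terms involving $K\ast|u|^m$ with $m>2$.

Section~\ref{S:notation} fixes notation and collects three lemmas. Section~\ref{S:scatter} develops the direct theory and a Born approximation about an arbitrary solution, which we evaluate on random Gaussians in Section~\ref{S:Gaussian}. Section~\ref{S:proof} proves Theorem~\ref{T} and Corollary~\ref{C}. The counterexamples are in Section~\ref{S:examples}.

\section{Notation and preliminaries}\label{S:notation}

We write $\langle f,g\rangle=\int\bar fg$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbols $\partial_z,\partial_{\bar z}$ denote Wirtinger derivatives. Implicit constants may depend on the equation and on the control norm. Unmarked double integrals are over $\R\times\R^d$. We use $\eps$ and $\eta$ for small positive numbers.

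Let $X=L_t^\infty L_x^2\cap L_t^{q_*}L_x^{r_*}$, where $\frac2{q_*}+\frac d{r_*}=\frac d2$. We take $q_*=2$ if $d\geq3$. If $d=2$, we take $q_*>2$ so close to $2$ that $X$ controls the finitely many Strichartz norms used below; for solutions, the particular choice is immaterial. We set
\[
\|G\|_{X'}=\sup_{\|w\|_X\leq1}\iint|Gw|,
\]
which is equivalent to the norm of $L_t^1L_x^2+L_t^{q_*'}L_x^{r_*'}$. The notation $X(I)$ indicates restriction to a time interval, and likewise for other spaces. Let
\[
\G_{t_0}G(t)=-i\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau\qtq{and}\G=\G_{-\infty}.
\]
The Strichartz estimates \cite{KT} assert that $e^{it\Delta}:L^2\to X$ and $\G_{t_0}:X'\to X\cap C_tL_x^2$ are bounded.

Our hypothesis on $U$ is the following. For each interval $I$, each $t_0$ in its closure in $[-\infty,\infty]$, each $\varphi\in L^2$, and each $G\in X'(I)$, the equation $w=e^{it\Delta}\varphi+\G_{t_0}(Uw+G)$ has a unique solution in $X(I)$, and
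\begin{equation}\label{U}
\|w\|_{X(I)}\leq C_0\bigl(\|\varphi\|_{L^2}+\|G\|_{X'(I)}\bigr).
\end{equation}
This holds if $U$ is small in $L^{d/2}$, by a Neumann series. By \cite{JSS,KT}, it also holds for smooth compactly supported $U\geq0$.

For Schwartz $\psi$ we have the standard bound
\begin{equation}\label{free}
|e^{it\Delta}\psi(x)|\lesssim_{\psi,M}\langle t\rangle^{-d/2}\langle x/\langle t\rangle\rangle^{-M}\qtq{for all}M\geq0.
\end{equation}
The conditions \eqref{control} imply $2<b_\beta<\infty$ and $\frac1{a_\beta}+\frac d{b_\beta}<\frac d2$. Hence $e^{it\Delta}\psi\in E$.

Let $Y$ be the sum of the spaces $L_t^qL_x^r$ with $\frac2q+\frac dr=2$, where $q$ runs over the exponent of $A$ and the numbers $a_\alpha/\alpha$ and $a_c/2$. All these $q$ are finite. Let $\tilde Y=Y+L_t^\infty L_x^{d/2}$ if $d\geq3$, and $\tilde Y=Y$ if $d=2$. With $p_c=\frac{2d}{2d-c}$, define
\[
\|f\|_Z=\sum_{c\in\mathcal C}\|f\|_{L_t^2L_x^{p_c}}\qtq{and}\|g\|_*=\sup_{\|f\|_Z\leq1}\iint|g|\,\K|f|.
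\]
For $u\in X\cap E$, put
\[
W_u=A+\Phi(u)+\K|u|^2.
\]

\begin{lemma}\label{L:basic}
The following estimates hold:
\begin{gather}
\|Wf\|_{X'}\lesssim\|W\|_{\tilde Y}\|f\|_X,\qquad \|Wf\|_{X'}^2\lesssim\|W\|_{\tilde Y}\iint|W||f|^2,\label{B1}\\
\|\Phi(u)\|_Y\lesssim\sum_{\alpha\in\mathcal A}\|u\|_E^\alpha,\qquad\|\K|u|^2\|_Y\lesssim\|u\|_E^2,\label{B2}\\
\|uw\|_Z\lesssim\|u\|_E\|w\|_X,\qquad\|g\|_*\lesssim\|g\|_Z,\qquad\|u\,\K|f|\|_{X'}\lesssim\|u\|_E\|f\|_Z.\label{B3}
\end{gather}
Moreover, if $u\in X\cap E$, then $|U|+W_u\in L^1(\omega):=L^1(\omega\,dx\,dt)$.
\end{lemma}

\begin{proof}
If $\frac2q+\frac dr=2$, then $(2q',2r')$ is a Strichartz pair. Thus $\iint|Wfg|\lesssim\|W\|_{\tilde Y}\|f\|_X\|g\|_X$. This and Cauchy--Schwarz give \eqref{B1}.

The first bound in \eqref{B2} is immediate from \eqref{control}. By the Young inequality (in its weak form if $c<d$), convolution with $k_c$ maps $L^{b_c/2}$ to $L^r$, where $\frac dr=2-\frac4{a_c}$. It also maps $L^{p_c}$ to $L^{p_c'}$. Integrating against $\nu$, we obtain the second bounds in \eqref{B2} and \eqref{B3}.

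By \eqref{control}, the exponents $\frac1{\tilde a}=\frac12-\frac1{a_c}$ and $\frac1{\tilde b}=\frac1{p_c}-\frac1{b_c}$ form a Strichartz pair. H\"older's inequality then gives the first bound in \eqref{B3}. The third follows from the first two by duality.

For $1\leq b<d$ we have $\|\omega(t)\|_{L^{b'}}\lesssim\langle t\rangle^{-d/b}$. Therefore
\[
L_t^aL_x^b\subset L^1(\omega)\qtq{whenever}1\leq a\leq\infty\qtq{and}1\leq b<d.
\]
This applies to $U$. It applies to $\K|u|^2$, because $c>1$ gives $k\in L^1+L^b$ for some $b<d$. Next, $|u|^\alpha1_{|u|\leq1}\in L_t^\infty L_x^b$ with $b=\max\{1,\frac2\alpha\}<d$. Finally, the set where $|u(t)|>1$ has bounded measure, so $|u|^\alpha1_{|u|>1}\in L_t^{a_\alpha/\alpha}L_x^1$.
\end{proof}

In the next lemma, $|\nabla|^{-1}$ acts in $x$; it is convolution with a multiple of $|x|^{1-d}$.

\begin{lemma}\label{L:inj}
If $Q\in L^1(\omega)$ and $\iint Q\,|\nabla|^{-1}\chi=0$ for all nonnegative $\chi\in C_c^\infty(\R^{1+d})$, then $Q=0$.
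\end{lemma}

\begin{proof}
By linearity, the hypothesis holds for all $\chi\in C_c^\infty$. Fix $\theta\in C_c^\infty(\R)$ and let $Q_\theta=\int Q\theta\,dt$, which belongs to $L^1(\langle x\rangle^{1-d}dx)$. Since
\[
\sup_x\,\langle x\rangle^{d-1}\bigl||\nabla|^{-1}\phi\bigr|\lesssim\sup_x\,\langle x\rangle^{d+1}|\phi|,
\]
we have $\int Q_\theta|\nabla|^{-1}\phi=0$ for all Schwartz $\phi$. Thus the Fourier transform of $Q_\theta$ is supported at the origin, and $Q_\theta$ is a polynomial. The only polynomial in $L^1(\langle x\rangle^{1-d}dx)$ is zero.
\end{proof}

\begin{lemma}\label{L:anti}
Let $g:\C\to\C$ be $C^1$ with $\partial_zg=0$, and let $m:\C\to\C$ be continuous. If $\Im[\bar z(g(z)-m(z))]$ is constant on the circle $|z|=R$, then
\[
\max_{|z|\leq R/2}|g(z)|\leq4\max_{|z|=R}|m(z)|.
\]
\end{lemma}

\begin{proof}
Write $g(z)=\sum_{n\geq0}g_n\bar z^n$. On the circle $z=Re^{i\theta}$, the coefficient of $e^{-i(n+1)\theta}$ in $\Im[\bar zg]$ is $g_nR^{n+1}/2i$. It equals the corresponding Fourier coefficient of $\Im[\bar zm]$. Thus $|g_n|R^n\leq2\max_{|z|=R}|m|$, and we may sum the series.
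\end{proof}

\section{Scattering and the Born approximation}\label{S:scatter}

Throughout this section we fix an admissible equation. We write $\bF(u)$ for the function $F(t,x,u(t,x);|u|^2)$ and put $\N(u)=Uu+\bF(u)$.

Suppose $u,v$ have norm at most $R$ in $X\cap E$. By (A2) and (A3),
\begin{equation}\label{gradF}
|\nabla_zF(t,x,z;|u|^2)|\lesssim_RA+\Phi(z)+\K|u|^2.
\end{equation}
Since $F$ vanishes at $z=0$, (A3) also gives
\begin{equation}\label{Frho}
|F(t,x,z;|u|^2)-F(t,x,z;|v|^2)|\lesssim_R|z|\,\K\bigl||u|^2-|v|^2\bigr|.
\end{equation}
Changing first the local and then the nonlocal argument, we find
\begin{equation}\label{ptwise}
|\bF(u)-\bF(v)|\lesssim_R[W_u+\Phi(u-v)]\,|u-v|+|v|\,\K\bigl[(|u|+|v|)|u-v|\bigr].
\end{equation}
As $\nu$ is supported in $[0,\infty)$, Lemma~\ref{L:basic} yields, for any interval $I=(t',t'')$,
\begin{multline}\label{Lip}
\|\bF(u)-\bF(v)\|_{X'(I)}\\ \lesssim_R\bigl\{\|W_u\|_{Y(I)}+\|\Phi(u-v)\|_{Y(I)}+\|v\|_{E(I)}\bigr\}\|u-v\|_{X((-\infty,t''))}.
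\end{multline}
If $F$ is instantaneous, the last norm may be taken over $I$.

In particular, $\N(u)\in X'$. A solution with incoming state $\varphi$ is understood as a solution of $u=e^{it\Delta}\varphi+\G\N(u)$. By Strichartz, the limit defining $\S$ exists and
\begin{equation}\label{Sformula}
\S(\varphi)=\varphi-i\int_\R e^{-it\Delta}\N(u_\varphi)\,dt.
\end{equation}

\begin{lemma}[Stability]\label{L:stab}
Suppose $u,v$ have norm at most $R$ in $X\cap E$, and
\[
u=e^{it\Delta}\varphi+\G\N(u),\qquad v=e^{it\Delta}\varphi+\G[\N(v)+G].
\]
Then $\|u-v\|_X\lesssim_R\|G\|_{X'}$. In particular, solutions in $X\cap E$ are unique.
\end{lemma}

\begin{proof}
All time exponents in $Y$ and $E$ are finite. We may therefore choose $-\infty=t_0<\dots<t_J=\infty$, with $J$ bounded in terms of $R$, such that \eqref{Lip} gives
\begin{equation}\label{partition}
C_0\|\bF(u)-\bF(v)\|_{X'((t_{j-1},t_j))}\leq\tfrac14m_j,\qtq{where}m_j=\|u-v\|_{X((-\infty,t_j))}.
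\end{equation}
Applying \eqref{U} on $(-\infty,t_j)$, we get $m_j\leq C_0\|G\|_{X'}+\frac14\sum_{i\leq j}m_i$. Hence $M=\max_j2^{-j}m_j$ satisfies $M\leq C_0\|G\|_{X'}+\frac12M$.
\end{proof}

The next theorem supplies scattering domains. It is not used in the proof of Theorem~\ref{T}.

\begin{theorem}\label{T:scatter}
In each of the following cases, a sufficiently small ball about zero in $\mathcal H$ is a scattering domain.
\begin{enumerate}
\item[(i)] $\mathcal H=L^2$, with $\mathcal A\subset\{\frac4d\}$ and $\mathcal C\subset\{2\}$. In this case, the set of all $\varphi\in L^2$ that admit a solution in $X$ is open and is itself a scattering domain.
\item[(ii)] $\mathcal H=H^1$, with $U=A=0$ and all $s_\beta\in[0,1]$, if $\bF$ commutes with spatial translations.
\item[(iii)] $\mathcal H=\Sigma^1$, with $U=A=0$ and all $s_\beta\in(-1,1]$, if $\bF$ commutes with spatial translations and Galilei boosts.
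\end{enumerate}
Suppose further that $F$ is instantaneous. If $\|e^{-it_0\Delta}f\|_{\mathcal H}$ is sufficiently small, then $f=u_\varphi(t_0)$ for some $\varphi$ with $\|\varphi\|_{\mathcal H}\lesssim\|e^{-it_0\Delta}f\|_{\mathcal H}$. The constants are independent of $t_0\in\R$.
\end{theorem}

\begin{proof}
For $\tilde\varphi\in L^2$, let $\Gamma v$ be the solution $w$ of $w=e^{it\Delta}\tilde\varphi+\G[Uw+\bF(v)]$.

In case (i), take $a_\beta=4$, so that $X\subset E$. Let $u\in X$ be a solution with incoming state $\varphi$; for example, $u=0$. By \eqref{Lip}, \eqref{B2}, and the inequality
\[
W_v\lesssim W_u+\Phi(v-u)+\K|v-u|^2,
\]
there is a single partition for which \eqref{partition} holds for every pair of functions in a small $X$-neighborhood of $u$. As in Lemma~\ref{L:stab}, $\Gamma$ then contracts by a factor $\frac12$ on this neighborhood, in the equivalent norm $\max_j2^{-j}\|\cdot\|_{X((-\infty,t_j))}$. Moreover, $\|\Gamma u-u\|_X\leq C_0\|\tilde\varphi-\varphi\|_{L^2}$. For $\tilde\varphi$ near $\varphi$, we obtain a fixed point within distance $O(\|\tilde\varphi-\varphi\|_{L^2})$ of $u$.

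In case (ii), let $L$ range over the operators $\partial_j$. In case (iii), include also $i(x_j+2it\partial_j)$. Put
\[
\|u\|_{X^1}=\|u\|_X+\sum_L\|Lu\|_X.
\]
We claim that $\|u\|_E\lesssim\|u\|_{X^1}$ for a suitable control norm. If $s_\beta\geq0$, take $a_\beta$ large and use Sobolev embedding. If $s_\beta<0$, take $1/a_\beta$ slightly larger than $-s_\beta$. Then $\theta=\frac d2-\frac d{b_\beta}$ lies in $(1/a_\beta,1)$, and Gagliardo--Nirenberg gives $\|u(t)\|_{L^{b_\beta}}\lesssim\langle t\rangle^{-\theta}\|u\|_{X^1}$. This proves the claim.

Each $L$ generates a group $T_y$ of translations or boosts. This group preserves the norms of $X$ and $E$ and commutes with $\bF$ and $\G$. Also, $\|Lu\|_X=\sup_{y\neq0}|y|^{-1}\|T_yu-u\|_X$. Let $\kappa=\min(\mathcal A\cup\{1\})$. For $u,v$ in the ball of radius $R\leq1$ in $X^1$, \eqref{Lip} gives
\begin{align*}
\|\Gamma u-\Gamma v\|_X&\lesssim R^\kappa\|u-v\|_X,\\
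\|T_y\Gamma u-\Gamma u\|_X&\lesssim|y|\,\|\tilde\varphi\|_{\mathcal H}+R^\kappa\|T_yu-u\|_X.
\end{align*}
The ball is complete in the metric of $X$. If $R$ is small and is a large multiple of $\|\tilde\varphi\|_{\mathcal H}$, then $\Gamma$ maps the ball to itself and is a contraction.

If $F$ is instantaneous, these arguments apply in both time directions with $\G_{t_0}$ in place of $\G$. They give a solution with $u(t_0)=f$ whose norm in $X$ (respectively $X^1$) is $O(\|e^{-it_0\Delta}f\|_{\mathcal H})$. This norm controls the $\mathcal H$ norm of the incoming state.
\end{proof}

For the rest of the section, fix $\varphi$ in a scattering domain, with $\eta$ and $R$ as in Definition~\ref{D:domain}. Write $u=u_\varphi$ and $W=|U|+W_u$, and keep $\kappa=\min(\mathcal A\cup\{1\})$. Implicit constants may depend on $R$ but not on the perturbation $\psi$.

\begin{lemma}\label{L:pert}
Let $\psi$ be Schwartz and $h=e^{it\Delta}\psi$. If $\|\psi\|_{\Sigma^{d/2}}<\eta$ and $\|h\|_{X\cap E}\leq1$, then
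\[
\|u_{\varphi+\psi}-u-h\|_X\lesssim\|Wh\|_{X'}+\|uh\|_Z+\|h\|_E^\kappa\|h\|_X.
\]
\end{lemma}

\begin{proof}
The function $u+h$ has incoming state $\varphi+\psi$ and solves the equation up to the error $G=\N(u)-\N(u+h)$. By \eqref{ptwise},
\[
|G|\lesssim W|h|+\Phi(h)|h|+|u+h|\,\K\bigl[|uh|+|h|^2\bigr].
\]
Now apply Lemmas~\ref{L:basic} and~\ref{L:stab}.
\end{proof}

We define
\[
Q=U+\partial_zF(t,x,u;|u|^2)\qtq{and}P=\partial_{\bar z}F(t,x,u;|u|^2).
\]
By \eqref{gradF}, $|Q|+|P|\lesssim W$. We do not know that $\S$ is differentiable, so the Born approximation is stated for difference quotients.

\begin{proposition}[Born approximation about $u$]\label{P:Born}
Let $\psi$ be Schwartz and $h=e^{it\Delta}\psi$. Then
\[
\limsup_{\eps\to0}\Bigl|\tfrac i\eps\bigl\langle\psi,\S(\varphi+\eps\psi)-\S(\varphi)-\eps\psi\bigr\rangle-\iint\bigl[Q|h|^2+P\bar h^2\bigr]\Bigr|\lesssim\mathcal E(h),
\]
where
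\[
\mathcal E(h)=\bigl(\|Wh\|_{X'}+\|uh\|_Z\bigr)\bigl(\|Wh\|_{X'}+\|uh\|_*\bigr).
\]
\end{proposition}

\begin{proof}
Put $u_\eps=u_{\varphi+\eps\psi}$, $v_\eps=u+\eps h$, and $e_\eps=u_\eps-v_\eps$. For small $\eps$, these functions are bounded in $X\cap E$ in terms of $R$ alone. By Lemma~\ref{L:pert},
\begin{equation}\label{eeps}
\limsup_{\eps\to0}\,\eps^{-1}\|e_\eps\|_X\lesssim\|Wh\|_{X'}+\|uh\|_Z.
\end{equation}
By \eqref{Sformula}, the difference quotient in the statement equals $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\tfrac1\eps\iint\bar h\,\bigl[\eps Uh+F(t,x,v_\eps;|u|^2)-F(t,x,u;|u|^2)\bigr],\\
I_2&=\tfrac1\eps\iint\bar h\,\bigl[F(t,x,v_\eps;|v_\eps|^2)-F(t,x,v_\eps;|u|^2)\bigr],\\
I_3&=\tfrac1\eps\iint\bar h\,\bigl[\N(u_\eps)-\N(v_\eps)\bigr].
\end{align*}

By \eqref{gradF}, the integrand of $I_1$, including the factor $1/\eps$, is dominated by a multiple of $[W+\Phi(h)]|h|^2\in L^1$. Thus $I_1\to\iint[Q|h|^2+P\bar h^2]$.

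By \eqref{Frho} and \eqref{B3},
\[
|I_2|\lesssim\|v_\eps h\|_*\,\bigl\|(|u|+|v_\eps|)h\bigr\|_Z\longrightarrow2\|uh\|_*\|uh\|_Z.
\]

For $I_3$, apply \eqref{ptwise} to the pair $(v_\eps,u_\eps)$. Since $W_{v_\eps}\lesssim W_u+\Phi(\eps h)+\eps^2\K|h|^2$, Lemma~\ref{L:basic} gives
\[
|I_3|\lesssim\eps^{-1}\|e_\eps\|_X\bigl\{\|Wh\|_{X'}+\|\Phi(e_\eps)h\|_{X'}+\|u_\eps h\|_*+o(1)\bigr\}.
\]
Here $\|(u_\eps-u)h\|_*\lesssim\|h\|_E\|u_\eps-u\|_X\to0$. Each function $|e_\eps|^\alpha$ is bounded in a space $L_t^qL_x^r$ with $1<q,r<\infty$ and $\frac2q+\frac dr=2$. It tends to zero locally in measure, and so weakly in that space. As $|h|^2\in L_t^{q'}L_x^{r'}$, the second bound in \eqref{B1} shows that $\|\Phi(e_\eps)h\|_{X'}\to0$. The result now follows from \eqref{eeps}.
\end{proof}

\section{Born approximation on random Gaussian inputs}\label{S:Gaussian}

We now construct free waves for which the main term in Proposition~\ref{P:Born} has mean of size $1/\lambda$, while the error has mean $o(1/\lambda)$.

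Let $\gamma_\sigma(x)=(2\pi\sigma^2)^{-d/2}e^{-|x|^2/2\sigma^2}$. Fix a probability density $\chi\in C_c^\infty(\R^{1+d})$ and let $\lambda\geq2$. Choose a point $(t_0,x_0)$ with density $\chi$ and, independently, a velocity $\xi$ with density $\gamma_\lambda$. Let $h$ be the free solution with
\[
h(t_0,x)=e^{i\xi\cdot x/2}\,\bigl[\gamma_{\lambda^{-1/2}}(x-x_0)\bigr]^{1/2}.
\]
The explicit evolution of Gaussians gives
\begin{equation}\label{hmod}
|h(t,x)|^2=\gamma_{\sigma(\tau)}\bigl(x-x_0-(t-t_0)\xi\bigr),\qquad\tau=\lambda(t-t_0),\quad\sigma(\tau)=\lambda^{-\frac12}\langle\tau\rangle.
\end{equation}
Thus, as $\lambda\to\infty$, the packet stays narrow over any fixed distance of travel. We write $\E$ for expectation, and $\E_\xi$ for expectation in $\xi$ alone.

\begin{proposition}\label{P:Gauss}
The following hold as $\lambda\to\infty$.
\begin{enumerate}
\item[(a)] If $W\in L^1(\omega)$, then $\lambda\,\E\iint W|h|^2\to\sqrt{2\pi}\iint W\,|\nabla|^{-1}\chi$.
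\item[(b)] If $W\in L^1(\omega)\cap\tilde Y$, then $\lambda\,\E\|Wh\|_{X'}^2\to0$.
\item[(c)] If $u\in L_t^\infty L_x^2$, then $\lambda\,\E\|uh\|_Z^2$ is bounded and $\lambda\,\E\|uh\|_*^2\to0$.
\end{enumerate}
In particular, the error in Proposition~\ref{P:Born} satisfies $\lambda\,\E\,\mathcal E(h)\to0$.
\end{proposition}

\begin{proof}
(a) Variances add under convolution. By \eqref{hmod},
\begin{equation}\label{Exi}
\E_\xi|h(t,x)|^2=\gamma_{\tilde\sigma(\tau)}(x-x_0),\qtq{where}\tilde\sigma(\tau)^2=\tau^2+\sigma(\tau)^2.
\end{equation}
Integrating in $(t_0,x_0)$ and changing variables from $t_0$ to $\tau$, we get
\begin{equation}\label{mean}
\lambda\,\E|h(t,x)|^2=\int_\R\bigl[\gamma_{\tilde\sigma(\tau)}\ast\chi(t-\tfrac\tau\lambda,\cdot)\bigr](x)\,d\tau.
\end{equation}
We have $\tilde\sigma(\tau)\geq|\tau|$ and $\gamma_\sigma(y)\lesssim(\sigma+|y|)^{-d}$. Since $\chi$ is bounded and compactly supported, the integrand is $O((1+|\tau|+|x|)^{-d})$. By dominated convergence, \eqref{mean} tends pointwise to
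\[
\int_\R\bigl[\gamma_{|\tau|}\ast\chi(t,\cdot)\bigr](x)\,d\tau=\sqrt{2\pi}\,|\nabla|^{-1}\chi(t,x).
\]
The last identity is the Fourier transform of $\int e^{-\tau^2|\zeta|^2/2}\,d\tau=\sqrt{2\pi}|\zeta|^{-1}$.

Choose $T\geq1$ so that $\chi$ is supported in $|t|\leq T$. If $|t|\leq2T$, then \eqref{mean} is $O(\langle x\rangle^{1-d})$. If $|t|>2T$, the integrand is supported in an interval of length $2T\lambda$ on which $|\tau|\geq\lambda|t|/2$. In that case \eqref{mean} is $O(\lambda(\lambda|t|+|x|)^{-d})$. In both cases,
\begin{equation}\label{dom}
\lambda\,\E|h|^2\lesssim_\chi\omega\qtq{uniformly in $\lambda$.}
\end{equation}
A second application of dominated convergence proves (a).

(b) Let $W_n$ be the restriction of $W$ to the set where $|W|+|t|+|x|\leq n$. By \eqref{B1} and \eqref{dom},
\[
\lambda\,\E\|(W-W_n)h\|_{X'}^2\lesssim\|W\|_{\tilde Y}\iint|W-W_n|\,\omega,
\]
which tends to zero as $n\to\infty$, uniformly in $\lambda$. For fixed $n$, \eqref{Exi} gives $\E_\xi\|W_nh(t)\|_{L^2}^2\lesssim_n\langle\tau\rangle^{-d}$. By Minkowski's inequality,
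\[
\bigl(\E_\xi\|W_nh\|_{L_t^1L_x^2}^2\bigr)^{\frac12}\lesssim_n\int_{-n}^n\langle\lambda(t-t_0)\rangle^{-\frac d2}\,dt\lesssim_n\frac{\log\lambda}{\lambda}.
\]
Hence $\lambda\,\E\|W_nh\|_{X'}^2\to0$, which proves (b).

(c) Let $1<c\leq d$. We have $\gamma_\sigma^{1/2}=C\gamma_{\sqrt2\sigma}^{1/2}\,e^{-|x|^2/8\sigma^2}$ and $\frac1{p_c}=\frac12+\frac{d-c}{2d}$. By H\"older's inequality,
\[
\|u(t)h(t)\|_{L^{p_c}}^2\lesssim\sigma(\tau)^{d-c}\int|u(t,x)|^2\,\gamma_{\sqrt2\sigma(\tau)}\bigl(x-x_0-(t-t_0)\xi\bigr)\,dx.
\]
We average as in \eqref{mean}. The average of the Gaussian against $\chi$ is $O(\langle\tau\rangle^{-d})$, and it vanishes unless $|t-\tau/\lambda|\leq T$. Thus
\begin{equation}\label{narrow}
\lambda\,\E\|uh\|_{L_t^2L_x^{p_c}}^2\lesssim\lambda^{-\frac{d-c}2}\|u\|_{L_t^\infty L_x^2}^2\int_\R\langle\tau\rangle^{-c}\,d\tau.
\end{equation}
The integral converges because $c>1$. This proves the first claim in (c). It also proves the second unless $d\in\mathcal C$.

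If $d\in\mathcal C$, write $k_d$ as the sum of a function of $L^1$ norm at most $\eta$ and a bounded function of compact support. Convolution with the latter maps $L^2$ to $L^{p_{3/2}'}$. Hence
\[
\|g\|_*\lesssim\eta\|g\|_{L_{t,x}^2}+C_\eta\|g\|_{L_t^2L_x^{p_{3/2}}}+\sum_{c\in\mathcal C,\ c<d}\|g\|_{L_t^2L_x^{p_c}}.
\]
By \eqref{narrow}, $\limsup\lambda\,\E\|uh\|_*^2\lesssim\eta^2$, and $\eta$ is arbitrary.

The final assertion follows from (b), (c), Lemma~\ref{L:basic}, and Cauchy--Schwarz.
\end{proof}

\section{Proof of the main result}\label{S:proof}

Throughout this section we assume the hypotheses of Theorem~\ref{T}. A subscript $j\in\{1,2\}$ marks objects associated with the $j$th equation. Thus, for $\varphi\in\Omega$, the solutions are $u_j$, their densities are $\rho_j=|u_j|^2$, and
\[
W_j=|U_j|+A_j+\Phi_j(u_j)+\K_j\rho_j.
\]

\begin{proposition}\label{P:one}
We have $U_1=U_2$. For every $\varphi\in\Omega$,
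\[
\partial_zF_1(t,x,u_1;\rho_1)=\partial_zF_2(t,x,u_2;\rho_2)\qtq{almost everywhere.}
\]
\end{proposition}

\begin{proof}
The difference quotients in Proposition~\ref{P:Born} are the same for the two equations. Thus every Schwartz free solution $h$ satisfies
\[
\Bigl|\iint\bigl[(Q_1-Q_2)|h|^2+(P_1-P_2)\bar h^2\bigr]\Bigr|\lesssim\mathcal E_1(h)+\mathcal E_2(h).
\]
Replacing $h$ by $ih$ reverses the sign of $\bar h^2$ and changes nothing else. Hence
\[
\Bigl|\iint(Q_1-Q_2)|h|^2\Bigr|\lesssim\mathcal E_1(h)+\mathcal E_2(h).
\]
Insert the random Gaussian of Section~\ref{S:Gaussian}, multiply by $\lambda$, and take expectations. Proposition~\ref{P:Gauss} gives $\iint(Q_1-Q_2)|\nabla|^{-1}\chi=0$. By Lemma~\ref{L:inj}, $Q_1=Q_2$.

It follows from \eqref{gradF} that $U_1-U_2$ is a finite sum of functions in spaces $L_t^qL_x^r$ with $q<\infty$. As it is independent of $t$, it must vanish.
\end{proof}

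We next apply Proposition~\ref{P:one} at nearby incoming states to move the local argument away from $u_j(t,x)$.

\begin{proposition}\label{P:two}
Fix $\varphi\in\Omega$ and set
\[
q_j(t,x,z)=\partial_zF_j\bigl(t,x,u_j(t,x)+z;\rho_j\bigr).
\]
Then $q_1(t,x,z)=q_2(t,x,z)$ for a.e.\ $(t,x)$ and all $z\in\C$.
\end{proposition}

\begin{proof}
Throughout, $\delta$ tends to zero along the sequence $2^{-n}$. Given $(t_0,x_0)$, let
\[
\mathcal Q_\delta=\{|t-t_0|<\delta^2,\ |x-x_0|<\delta\}\qtq{and}\Theta_\delta=\bigl(\delta^{-1}|t-t_0|+|x-x_0|\bigr)^{-d}.
\]

\emph{Step 1: Choice of the point.} We claim that for a.e.\ $(t_0,x_0)$ and $j=1,2$, the following hold.
\begin{enumerate}
\item[(G1)] $\iint W_j\Theta_\delta\,dx\,dt\to0$.
\item[(G2)] The averages of $\K_j\rho_j$ over $\mathcal Q_\delta$ remain bounded.
\item[(G3)] For every $M$, the average over $\mathcal Q_\delta$ of $\sup_{|z|\leq M}|q_j(t,x,z)-q_j(t_0,x_0,z)|$ tends to zero.
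\end{enumerate}
Properties (G2) and (G3) follow from the Lebesgue differentiation theorem for parabolic cylinders. For (G3), we apply it to $q_j$ as a function with values in the separable space $C(\{|z|\leq M\})$; this function is locally integrable by \eqref{gradF}.

For (G1), let $B=\{|t_0|,|x_0|\leq T\}$ with $T\geq1$. We have
\[
\iint_B\Theta_\delta\,dx_0\,dt_0\lesssim_T\delta\,\omega(t,x).
\]
For $|t|\leq2T$, this follows from $\int_\R\Theta_\delta\,dt_0=C\delta|x-x_0|^{1-d}$. For $|t|>2T$, it follows from $\Theta_\delta\lesssim\delta|t|^{-1}(|t|+|x-x_0|)^{1-d}$. Since $W_j\in L^1(\omega)$, the sum over $\delta=2^{-n}$ of $\iint W_j\Theta_\delta$ is finite for a.e.\ $(t_0,x_0)$. This proves the claim.

\emph{Step 2: A focusing wave.} Fix such a point, and fix $z_0\in\C$. There are Schwartz functions $\psi$ with $\psi(0)=z_0$ and $\|\psi\|_{\dot H^{d/2}}$ arbitrarily small. Indeed, one may take $\hat\psi$ to be a normalized smooth truncation of $|\zeta|^{-d}$ to $1\leq|\zeta|\leq M$; the norm is then $O(|z_0|(\log M)^{-1/2})$. Put
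\[
H=e^{it\Delta}\psi,\qquad h_\delta(t,x)=H\bigl(\tfrac{t-t_0}{\delta^2},\tfrac{x-x_0}\delta\bigr),\qquad\psi_\delta=h_\delta(0).
\]
Translations and $e^{-it_0\Delta}$ are bounded on $\Sigma^{d/2}$. By scaling,
\[
\limsup_{\delta\to0}\|\psi_\delta\|_{\Sigma^{d/2}}\lesssim_{t_0,x_0}\|\psi\|_{\dot H^{d/2}}.
\]
We fix $\psi$ so that the left-hand side is smaller than the radius $\eta$ of Definition~\ref{D:domain} for both equations. For small $\delta$, let
\[
u_j^\delta=u_j+h_\delta+e_j^\delta
\]
be the solutions with incoming state $\varphi+\psi_\delta\in\Omega$, and let $\rho_j^\delta=|u_j^\delta|^2$. We claim that
\begin{equation}\label{edelta}
\|e_j^\delta\|_X=o(\delta^{d/2}).
\end{equation}

By scaling, $\|h_\delta\|_X=C\delta^{d/2}$ and $\|h_\delta\|_E\to0$. In view of Lemma~\ref{L:pert}, it suffices to show that $\|W_jh_\delta\|_{X'}$ and $\|u_jh_\delta\|_Z$ are $o(\delta^{d/2})$. By \eqref{free}, $|h_\delta|^2\lesssim\delta^d\Theta_\delta$. The first bound therefore follows from \eqref{B1} and (G1).

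For the second, fix $c\in\mathcal C_j$. Split $u_j=u'+u''$, where $u'$ is small in $L_t^{a_c}L_x^{b_c}$ and $u''$ is bounded with compact support. By H\"older's inequality, as in \eqref{B3}, the contribution of $u'$ is a small multiple of $\delta^{d/2}$. As $p_c\leq2$, conservation of mass and \eqref{free} give
\[
\|u''h_\delta\|_{L_t^2L_x^{p_c}}^2\lesssim\int_\R\min\bigl\{\delta^d,\ \delta^{2d}|t-t_0|^{-d}\bigr\}\,dt\lesssim\delta^{d+1}.
\]
This proves \eqref{edelta}.

\emph{Step 3: The nonlocal argument is unaffected.} Let $w=u_j^\delta-u_j$, so that $\|w\|_{L_t^\infty L_x^2}^2\lesssim\delta^d$. For any $\eps>0$,
\[
|\rho_j^\delta-\rho_j|\leq\eps\rho_j+(1+\eps^{-1})|w|^2.
\]
Let $k$ be the kernel of $\K_j$. By Fubini's theorem,
\[
\frac1{|\mathcal Q_\delta|}\iint_{\mathcal Q_\delta}\K_j|w|^2\lesssim\delta^{-d}\|w\|_{L_t^\infty L_x^2}^2\sup_y\int_{|x-y|<\delta}k(x)\,dx.
\]
This tends to zero because $k\in L^1+L^\infty$. Using (G2) and then sending $\eps\to0$, we obtain
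\begin{equation}\label{nonlocal}
\frac1{|\mathcal Q_\delta|}\iint_{\mathcal Q_\delta}\K_j|\rho_j^\delta-\rho_j|\to0.
\end{equation}

\emph{Step 4: Passing to the limit.} By (A3),
\begin{equation}\label{sides}
\partial_zF_j(t,x,u_j^\delta;\rho_j^\delta)=q_j(t,x,h_\delta+e_j^\delta)+O\bigl(\K_j|\rho_j^\delta-\rho_j|\bigr).
\end{equation}
Substitute $(t,x)=(t_0+\delta^2\tau,x_0+\delta y)$, with $|\tau|<1$ and $|y|<1$. In these variables, $h_\delta=H(\tau,y)$, while $e_j^\delta\to0$ in $L^2$ by \eqref{edelta}. The error term in \eqref{sides} tends to zero in $L^1$ by \eqref{nonlocal}. By (G3) and the continuity of $q_j(t_0,x_0,\cdot)$, the function \eqref{sides} converges in measure to $q_j(t_0,x_0,H(\tau,y))$.

Proposition~\ref{P:one}, applied to $\varphi+\psi_\delta$, shows that the left-hand side of \eqref{sides} does not depend on $j$. The two limits therefore agree almost everywhere, and hence everywhere by continuity. At $(\tau,y)=(0,0)$, this reads $q_1(t_0,x_0,z_0)=q_2(t_0,x_0,z_0)$. As the point was chosen independently of $z_0$, the proof is complete.
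\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
We already know that $U_1=U_2=:U$. Fix $\varphi\in\Omega$, and let $w=u_1-u_2$ and $V_j=A_j+\Phi_j(u_j)+\K_j\rho_j$. We first show that
\begin{equation}\label{key}
|\bF_1(u_1)-\bF_2(u_2)|\lesssim(V_1+V_2)|w|\qtq{almost everywhere.}
\end{equation}

Fix a point $(t,x)$ at which (A1), \eqref{gradF}, and the conclusion of Proposition~\ref{P:two} hold. For the moment, $u_1$, $u_2$, and $w$ denote values at this point. Put $f_j(z)=F_j(t,x,z;\rho_j)$ and
\[
g(z)=f_1(z+w)-f_2(z),\qquad m(z)=f_1(z+w)-f_1(z).
\]
Proposition~\ref{P:two} says that $\partial_zg\equiv0$. As $g-m=f_1-f_2$, (A1) shows that $\Im[\bar z(g-m)]$ is constant on every circle about the origin. Thus Lemma~\ref{L:anti} applies for every $R$.

If $w=0$, then $m\equiv0$, and so
\begin{equation}\label{done}
f_1(z)=f_2(z)\qtq{for all}z\in\C.
\end{equation}
In particular, \eqref{key} holds at such points. If $w\neq0$, we may assume by symmetry that $|u_2|\leq|u_1|$, and we take $R=2|u_1|>0$. The segment from $z$ to $z+w$, for $|z|=R$, lies in the disk of radius $4|u_1|$. By \eqref{gradF}, $|m(z)|\lesssim V_1|w|$ on this circle. Hence
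\[
|f_1(u_1)-f_2(u_2)|=|g(u_2)|\lesssim V_1|w|,
\]
which proves \eqref{key}.

The two solutions have the same incoming state, so
\[
w=\G\bigl[Uw+\bF_1(u_1)-\bF_2(u_2)\bigr].
\]
Divide $\R$ into finitely many intervals on which $V_1$ and $V_2$ are small in their respective spaces $Y$. By \eqref{U}, \eqref{B1}, and \eqref{key}, $w$ vanishes on the first interval, and then on each subsequent one. Thus $u_1=u_2$, and \eqref{done} holds at almost every point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(i) Fix $z$ and a ball $B\subset\R^d$, and let
\[
D(t)=\int_B\bigl|F_1(t,x,z;|f|^2)-F_2(t,x,z;|f|^2)\bigr|\,dx.
\]
Given $t_0\in I$, choose $\varphi\in\Omega$ so that $u=u_\varphi$ satisfies $u(t_0)=f$. We use Theorem~\ref{T}, then (A1) and (A3) with $\nu=\delta_0$, and the fact that $k\in L^1+L^\infty$. This gives
\[
D(t)\lesssim\bigl\||u(t)|^2-|f|^2\bigr\|_{L^1}\qtq{for a.e. $t$.}
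\]
The right-hand side tends to zero as $t\to t_0$. Thus, for each $\eps>0$, every point of $I$ has a neighborhood on which $D\leq\eps$ almost everywhere. So $D=0$ a.e.\ on $I$. We conclude by using countably many $B$ and $z$, together with continuity in $z$.

(ii) Apply (i) to $\eps f$ with $f\in C_c^\infty$. The difference of the two nonlinearities is a polynomial in $\eps^2$, so each of its coefficients vanishes. The constant term shows that the functions $g$ agree. Writing $\tilde K_n$ for the difference of the $n$th kernels, we also find
\[
\int\tilde K_n(t,x,y)\prod_{i=1}^n|f(y_i)|^2\,dy=0\qtq{for a.e. $(t,x)$.}
\]
Take $f=\sum_{i=1}^n\theta_if_i$, where the $f_i\in C_c^\infty$ have disjoint supports, and extract the coefficient of $\theta_1^2\cdots\theta_n^2$. By symmetry of the kernel,
\[
\int\tilde K_n(t,x,y)\prod_{i=1}^n|f_i(y_i)|^2\,dy=0.
\]
Choosing the $|f_i|^2$ to be approximate identities, we see that $\tilde K_n=0$ almost everywhere off the null set where two of the $y_i$ coincide.
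\end{proof}

\section{Two counterexamples}\label{S:examples}

\subsection*{One dimension}
The potential
\[
V(t,x)=-2\partial_x^2\log(1+t^2+x^2)
\]
is real, smooth, and $O((1+t^2+x^2)^{-1})$. In dimensions $d\geq2$, this decay would make $F=Vz$ admissible. However, the scattering map of $(i\partial_t+\partial_x^2)u=Vu$ is the identity. This is the well-known transparency of the KP-I lump \cite{MZBIM}; we recall the verification.

The function $\phi=(x+1+it)e^{x/2+it/4}$ solves the free equation, and
\[
\tau:=\int_{-\infty}^x|\phi|^2\,dy=e^x(1+t^2+x^2).
\]
If $h$ is a Schwartz free solution, direct differentiation shows that $u=h-\phi\tau^{-1}\int_{-\infty}^x\bar\phi h\,dy$ solves the equation with potential $V=-2\partial_x^2\log\tau$. In terms of $T=(\partial_x+\frac12)^{-1}$,
\[
u=(1-T)h-\frac{2x}{1+t^2+x^2}\,Th+\frac{x+1+it}{1+t^2+x^2}\,T^2h.
\]
The last two terms are $O(|t|^{-1})$ in $L^2$, and $1-T$ is a unitary Fourier multiplier. Hence the incoming and outgoing states coincide on a dense set, and so $\S=I$.

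\subsection*{General nonlocal terms}
Let $g=e^{it\Delta}g_0$, where $g_0$ is Schwartz with $\|g_0\|_{L^2}=1$, and let $0\neq\theta\in C_c^\infty(\R)$ be real. In any dimension, the equation
\[
(i\partial_t+\Delta)u=\theta'(t)\,\langle g(t),u(t)\rangle\,g(t)
\]
is gauge invariant and conserves mass. Its solutions are
\[
u(t)=e^{it\Delta}\bigl[\varphi+(e^{-i\theta(t)}-1)\langle g_0,\varphi\rangle g_0\bigr].
\]
Its scattering map is again the identity, although its solutions are not all free. Thus some restriction on how the nonlocal term enters the equation, such as the one built into Definition~\ref{D:adm}, is necessary.

\end{document}
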